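\documentclass[twocolumn,amsmath,amssymb,prb]{revtex4-2}
\begin{document}

\title{Exact Wannier-Stark ladders and Bloch periods for the two-anyon problem in a one-dimensional lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloch oscillations of an anyon pair are a standard probe of fractional statistics in the anyon-Hubbard model. Numerical work indicates that their period doubles for pseudo-fermions and that they are lost at intermediate statistics. However, it does not decide whether either effect is exact, or at which forces. Here we settle these questions analytically on the infinite lattice. For non-interacting pseudo-fermions the evolution over half a Bloch period is a product of two reflections. At every force $F$ the spectrum therefore consists of the multiples of $F$ and exactly two nondegenerate ladders, which are fixed by a single return amplitude. We find the weak-force asymptotics of this amplitude. It shows that period doubling is exact only on a discrete infinite sequence of forces, and that it holds for all initial states with an infidelity of at most order $F/J$, where $J$ is the tunneling amplitude. For every intermediate statistical parameter, and for every nonzero on-site interaction, we prove that there are infinitely many distinct ladders at every force, so the evolution has no period. For non-interacting anyons of intermediate statistics the levels become dense modulo $F$ as $F/J\to0$, and the revival probability at each multiple of the Bloch period stays bounded away from one.
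\end{abstract}
\maketitle

\section{Introduction}

Anyons interpolate between bosons and fermions through the phase acquired under exchange~\cite{Leinaas,Wilczek}. In one dimension (1D) they are described by the anyon-Hubbard model~\cite{Keilmann,Greschner}, which has been realized with pairs of cold atoms~\cite{Kwan,Bakkali}. In the absence of an external force, the two-body bound states, symmetries and integrability of this model are now known in detail~\cite{Kwan,Bonkhoff,Tesfaye}.

A uniform force $F$ makes a single particle perform Bloch oscillations (BOs) with period $T_B=2\pi/F$. Longhi and Della Valle~\cite{Longhi} found that anyonic statistics degrades the BOs of a pair, with one exception: for $F/J\lesssim0.5$, pseudo-fermions show long-lived oscillations of period $2T_B$. The effect was later observed in electric circuits~\cite{Circuit}. Zheng \textit{et al.}~\cite{Zheng} pointed out that the non-orthogonal basis of these works introduces $L(L-1)/2$ redundant states on $L$ sites. In an orthogonal basis they confirmed numerically the half spacing and the doubled period at $F/J=0.3$, as well as the loss of BOs at intermediate statistics.

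On the analytical side, translation symmetry is known to arrange the levels of a tilted interacting system into ladders~\cite{Song}, and De Roeck \textit{et al.}~\cite{DeRoeck} proved Stark localization for any number of particles with a pair potential. These general results do not give the number or the positions of the ladders, which are what decide periodicity. To our knowledge, it has remained open why the doubling occurs, whether it is ever exact, and whether special forces can restore a period at intermediate statistics.

In this work we answer these questions with four results. (A) For pseudo-fermions we determine the ladder structure exactly at every force. (B) Free bosons and free pseudo-fermions are the only cases with finitely many ladders. (C) The half spacing is approached in an explicit oscillatory way as $F\to0$, and is exact at infinitely many isolated forces. (D) At intermediate statistics the levels instead become dense modulo $F$, and revivals remain incomplete. We also identify the redundant states of Ref.~\cite{Zheng} for all parameters.

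The rest of the paper has four parts. In Sec.~II we reduce the two-anyon problem to one unitary operator on a half-line. In Sec.~III we derive results (A)--(C) on the spectrum. In Sec.~IV we obtain the periods and revival probabilities and derive (D). Section~V concludes.

\section{Model}

We take two anyons on an infinite lattice, with $J,F>0$ and $\hbar=1$:
\begin{align}
H={}&-J\sum_l(a_l^\dagger a_{l+1}+a_{l+1}^\dagger a_l)+F\sum_l l\,n_l\notag\\
&+\frac U2\sum_l n_l(n_l-1).
\end{align}
The operators obey
\begin{align}
a_la_k^\dagger&=e^{-i\theta\,\mathrm{sgn}(l-k)}a_k^\dagger a_l+\delta_{lk},\notag\\
a_la_k&=e^{i\theta\,\mathrm{sgn}(l-k)}a_ka_l,
\end{align}
where $\theta=\chi\pi$ and $\chi\in[0,1]$. Bosons have $\chi=0$ and pseudo-fermions have $\chi=1$. Reference~\cite{Zheng} treats $U=0$.

Following Ref.~\cite{Zheng}, we expand states with coefficients $c'_{lk}$ in the orthonormal basis $|l,k\rangle=(1+\delta_{lk})^{-1/2}a_l^\dagger a_k^\dagger|\mathrm{vac}\rangle$, $l\ge k$. The diagonal elements of $H$ are $F(l+k)+U\delta_{lk}$. Every hop has amplitude $-J$, except for
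\begin{align}
\langle l+1,l|H|l,l\rangle&=-\sqrt2J,\notag\\
\langle l,l-1|H|l,l\rangle&=-\sqrt2Je^{-i\theta}\label{hops}
\end{align}
and their conjugates.

The conventional scheme instead uses unrestricted coefficients $c_{lk}$, which for $U=0$ obey
\begin{align}
Ec_{lk}={}&-J\big[e^{i\theta(\delta_{lk}+\delta_{l,k-1})}c_{l,k-1}+c_{l-1,k}+c_{l+1,k}\notag\\
&+e^{-i\theta(\delta_{lk}+\delta_{l,k+1})}c_{l,k+1}\big]+F(l+k)c_{lk}.\label{conv}
\end{align}
Physical vectors have $c_{kl}=e^{i\theta}c_{lk}$ for $l>k$. Their orthogonal complement is given by $c_{ll}=0$ and $c_{kl}=-e^{i\theta}c_{lk}$. On this complement the rows $l=k$ of Eq.~(\ref{conv}) vanish identically, and in the other rows the phases multiply only zeros. What remains is the equation of two free fermions. On an open chain the redundant levels are thus $\epsilon_i+\epsilon_j$ with $i<j$, where $\epsilon_i$ are the single-particle levels. This explains the $\chi$-independent values $0,\pm\sqrt2J$ found in Ref.~\cite{Zheng} for $L=3$ and $F=0$. From now on we work in the physical space.

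We separate the center of mass from the distance $r=l-k\ge0$, as is usual at zero force~\cite{Valiente,Tesfaye}:
\begin{equation}
\psi_r(p)=e^{-i\theta\delta_{r0}/2}\sum_k c'_{k+r,k}\,e^{-ip(2k+r)}.
\end{equation}
The squared norm is $\pi^{-1}\int_0^\pi\|\psi(p)\|^2dp$, and $\psi(p+\pi)=S\psi(p)$ with $S=\sum_r(-1)^r|r\rangle\langle r|$. Equation~(\ref{hops}) gives
\begin{align}
H&=F\,[\,i\partial_p-g\,h(p)\,],\qquad g=2J/F,\\
h(p)&=\cos p\,K+f(p)V-\frac{U}{2J}|0\rangle\langle0|,
\end{align}
where
\begin{gather}
K=\sum_{r\ge1}\big(|r\rangle\langle r+1|+\mathrm{h.c.}\big),\quad V=|0\rangle\langle1|+|1\rangle\langle0|,\notag\\
f(p)=\sqrt2\cos(p-\theta/2).
\end{gather}

Let $W(p,p')$ be the unitary propagator of
\begin{equation}
i\partial_p\psi=g\,h(p)\psi .\label{ode}
\end{equation}
Then
\begin{equation}
(e^{-iHt}\psi)(p)=W(p,p+Ft)\,\psi(p+Ft).\label{evol}
\end{equation}
Since $Sh(p)S=h(p+\pi)$, we have $SW(p,p')S=W(p+\pi,p'+\pi)$. Half a Bloch period therefore acts as
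\begin{equation}
M(p)=W(p,p+\pi)S=W(p,0)\,M\,W(0,p),
\end{equation}
where $M=M(0)$, and $M(p)^2=W(p,p+2\pi)$. This is a two-body form of the Floquet-Bloch operator~\cite{Gluck}.

The substitution $\psi(p)=W(p,0)\tilde\psi(p)$ turns $H$ into $iF\partial_p$ with the boundary condition $\tilde\psi(p+\pi)=M\tilde\psi(p)$. Hence
\begin{equation}
E\in\mathrm{spec}\,H\iff e^{-i\pi E/F}\in\mathrm{spec}\,M,\label{spec}
\end{equation}
with equal multiplicities. Each distinct eigenvalue of $M$ gives one \emph{ladder} $E+2F\mathbb Z$.

The term $\cos p\,K$ alone has the propagator
\begin{equation}
W_0(p,p')=e^{-ig(\sin p-\sin p')K},
\end{equation}
which equals $1$ over a full period. By Duhamel's formula $W-W_0$ is an integral of operators of rank at most two, so $M^2-1$ is compact. Thus $M$ and $H$ have complete sets of eigenvectors, and levels can accumulate only at multiples of $F$.

We will also use the following fact. For a finite complex measure $\mu$ on $[-1,1]$,
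\begin{equation}
\int e^{ig\tau K}|1\rangle\,d\mu(\tau)=0\quad\Longrightarrow\quad\mu=0.\label{inj}
\end{equation}
Indeed, the spectral measure of $K$ in the state $|1\rangle$ is the semicircle law on $[-2,2]$. The entire function $\int e^{ig\tau x}d\mu(\tau)$ then vanishes on that interval, and so it vanishes everywhere.

\section{The structure of the energy spectrum}

We begin with the solvable case $\chi=1$, $U=0$, for which $h(p)=\cos p\,K+\sqrt2\sin p\,V$. Define the return amplitude
\begin{equation}
\alpha(g)=\langle0|W(\pi/2,-\pi/2)|0\rangle .
\end{equation}

\textbf{Result (A).} \textit{Let $\chi=1$ and $U=0$. For every $F>0$, $\alpha$ is real and $|\alpha|<1$. The spectrum consists of the infinitely degenerate levels $mF$ and the nondegenerate levels}
\begin{equation}
E_m^\pm=F\Big(2m\pm\frac\varphi\pi\Big),\quad\varphi=\arccos\alpha,\quad m\in\mathbb Z.\label{ladders}
\end{equation}

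To prove this, let $Z=1-2|0\rangle\langle0|$ and $R=ZS$. The operator $Z$ is the sign on doubly occupied sites that enters the generalized parity of the untilted model~\cite{Lange,Bonkhoff}, and $S$ is its chiral operator~\cite{Theel}. Direct substitution gives $h(\pi-p)=-Zh(p)Z$ and $h(-p)=-Rh(p)R$. By uniqueness for Eq.~(\ref{ode}),
\begin{align}
W(\pi-p,\pi-p')&=ZW(p,p')Z,\label{symZ}\\
W(-p,-p')&=RW(p,p')R.\label{symR}
\end{align}
Equation~(\ref{symZ}) gives $W(\pi/2,\pi)=ZW(\pi/2,0)Z$. Therefore
\begin{equation}
M=\big(1-2|u\rangle\langle u|\big)R,\qquad|u\rangle=W(0,\pi/2)|0\rangle,\label{refl}
\end{equation}
which is a product of two reflections. From Eq.~(\ref{symR}) and $R|0\rangle=-|0\rangle$ we get
\begin{equation}
\alpha=-\langle u|R|u\rangle,\label{alphau}
\end{equation}
so $\alpha$ is real.

Next put $Q=1-|0\rangle\langle0|$ and $\psi(p)=W(p,-\pi/2)|0\rangle$. Duhamel's formula reads
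\begin{equation}
Q\psi(\tfrac\pi2)=-ig\,e^{-igK}\!\int_{-\pi/2}^{\pi/2}\!f(p)\psi_0(p)\,e^{ig\sin p\,K}|1\rangle\,dp .
\end{equation}
The sine is injective on this interval and $f\psi_0$ is not identically zero. By Eq.~(\ref{inj}), $Q\psi(\pi/2)\ne0$, and so $|\alpha|<1$.

The vectors $u$ and $Ru$ thus span a plane, which both reflections preserve. On this plane $M$ has determinant $1$ and trace $-2\langle u|R|u\rangle=2\alpha$, so its eigenvalues are $e^{\pm i\varphi}$. On the orthogonal complement $M=R$, which has the eigenvalues $\pm1$, each with infinite multiplicity. Equation~(\ref{spec}) now proves (A).

Free bosons have only the levels $mF$. We show next that no other choice of parameters gives a finite number of ladders.

\textbf{Result (B).} \textit{Suppose that $0<\chi<1$ or $U\ne0$. Then for every $F>0$ there are infinitely many distinct ladders.}

The operator $Y=W(3\pi/2,-\pi/2)-1$ is compact and normal, and it is unitarily equivalent to $M^{-2}-1$. It suffices to show that its rank is infinite. Let
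\begin{equation}
G(p,p')=\langle0|W(p,p')|0\rangle,\qquad|\xi_\tau\rangle=e^{ig(1+\tau)K}|1\rangle .
\end{equation}
Applying Duhamel's formula once on each side gives
\begin{equation}
QYQ=-g^2\!\iint_{p'<p}\!f(p)G(p,p')f(p')|\xi_{\sin p}\rangle\langle\xi_{\sin p'}|\,dp\,dp',
\end{equation}
where $p,p'\in[-\pi/2,3\pi/2]$. Each value $\tau=\sin p$ in $(-1,1)$ is taken twice, at $p_1(\tau)=\arcsin\tau$ and at $p_2(\tau)=\pi-p_1(\tau)$. Put $\rho_j(\tau)=f(p_j(\tau))/\sqrt{1-\tau^2}$ and
\begin{equation}
G_{jk}(\tau,\tau')=\rho_j(\tau)\,G\big(p_j(\tau),p_k(\tau')\big)\,\rho_k(\tau').
\end{equation}
Since $p_1$ increases and $p_2$ decreases, we obtain
\begin{gather}
QYQ=-g^2\iint\mathcal G(\tau,\tau')\,|\xi_\tau\rangle\langle\xi_{\tau'}|\,d\tau\,d\tau',\\
\mathcal G=G_{21}+\begin{cases}G_{11},&\tau>\tau',\\G_{22},&\tau<\tau'.\end{cases}
\end{gather}
The kernel is bounded by a constant times $[(1-\tau^2)(1-\tau'^2)]^{-1/2}$. It therefore defines a bounded map from $C[-1,1]$ to $L^1(-1,1)$.

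Suppose that $Y$ has finite rank. By Eq.~(\ref{inj}), integration against $|\xi_\tau\rangle$ is injective on $L^1$. By the same fact and the Hahn-Banach theorem, the functions $\tau'\mapsto\langle\xi_{\tau'}|x\rangle$ are dense in $C[-1,1]$. Hence $\mathcal G$ has a finite-dimensional range. Applying $\mathcal G$ to approximate delta functions shows that this range contains every column $\mathcal G(\cdot,\tau')$ with $|\tau'|<1$.

Each column is smooth on $(-1,1)$ except at $\tau=\tau'$. Because $G(p,p)=1$, its jump there is
\begin{equation}
\rho_1(\tau')^2-\rho_2(\tau')^2=\frac{4\tau'\sin\theta}{\sqrt{1-\tau'^2}}.\label{jump}
\end{equation}
This is nonzero if $0<\chi<1$ and $\tau'\ne0$. If $\chi\in\{0,1\}$, then $\rho_2=\pm\rho_1$, and we use
\[
G(p,p')=1+i(U/F)(p-p')+O\big((p-p')^2\big).
\]
The derivative of the column then jumps by $2i(U/F)\rho_1(\tau')^2/\sqrt{1-\tau'^2}$, which is nonzero if $U\ne0$ and $\tau'\ne0$. In both cases infinitely many columns are singular, each at its own point. They are therefore linearly independent. This contradiction proves (B).

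We now return to pseudo-fermions. By Eq.~(\ref{ladders}), their levels have the uniform spacing $F/2$ exactly when $\alpha=0$. Put
\begin{equation}
\lambda(p)=\frac{2\sin^2p}{\sqrt{3\sin^2p-1}},\qquad\Lambda=\int_{\pi/4}^{\pi/2}\lambda(p)\,dp,
\end{equation}
and $\Phi=2\Lambda+2\sqrt2$. Since $4/3\le\lambda\le\sqrt2$ on this interval, $\Phi$ is close to $5$.

\textbf{Result (C).} \textit{As $g=2J/F\to\infty$,}
\begin{equation}
\alpha=-\frac{(2\sqrt2\pi)^{1/2}}{16\sqrt g}\cos\Big(\Phi g-\frac\pi4\Big)+O(g^{-2/3}).\label{asym}
\end{equation}
\textit{The forces with exact spacing $F/2$ form an infinite sequence that accumulates only at zero. Apart from finitely many, they are $F_n=2J/g_n$, with exactly one}
\begin{equation}
g_n=\frac{\pi}{\Phi}\Big(n+\frac34\Big)+O(n^{-1/6})\label{zeros}
\end{equation}
\textit{for each large integer $n$.}

The difficulty is that the bound states of $h(p)$ merge with the continuum at $p=\pi/4$, where the adiabatic theorem fails. Loss of a bound state at a threshold has been analyzed in other models in Refs.~\cite{Cornean,Fedotov}. We cross the threshold with a contour integral over energies, an idea that goes back to Demkov~\cite{Demkov}. The proof has six steps.

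\emph{(i) Reduction to one bound state.} Let $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$ and $w=W(0,\pi/2)|+\rangle$. The antiunitary map $\psi\mapsto S\bar\psi$ preserves Eq.~(\ref{ode}) and exchanges $|\pm\rangle$. Hence $u=(w+S\bar w)/\sqrt2$. With $R=S-2|0\rangle\langle0|$, Eq.~(\ref{alphau}) becomes
\begin{equation}
\alpha=-\mathrm{Re}\sum_rw_r^2-\langle w|S|w\rangle+4(\mathrm{Re}\,w_0)^2.\label{alphaw}
\end{equation}
In the variable $\tau=\sin p\in[0,1)$, Eq.~(\ref{ode}) reads $\mathcal L\psi=0$, where
\begin{equation}
\mathcal L=i\partial_\tau-g(K+\gamma V),\qquad\gamma(\tau)=\frac{\sqrt2\,\tau}{\sqrt{1-\tau^2}}.
\end{equation}

\emph{(ii) An approximate solution.} For small complex $\kappa$, put $\varepsilon=2\cosh\kappa$. Define a sequence $v$ by $v_0=\gamma/\varepsilon$ and $v_r=e^{-\kappa(r-1)}$ for $r\ge1$. Then
\begin{equation}
(K+\gamma V-\varepsilon)v=d\,|1\rangle,\qquad d=\frac{\gamma^2}{\varepsilon}-e^\kappa .
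\end{equation}
We factorize $d=(\tau-\sigma)D$, with
\begin{align}
\sigma(\kappa)&=\Big(\frac{1+e^{2\kappa}}{3+e^{2\kappa}}\Big)^{1/2},\notag\\
D(\kappa,\tau)&=\frac{2(\tau+\sigma)}{\varepsilon(1-\tau^2)(1-\sigma^2)}.
\end{align}
The threshold is $\tau_c=\sigma(0)=1/\sqrt2$, and $\beta=\sigma'(0)=1/(4\sqrt2)$. In steps (ii)--(v) a prime on a function of one variable denotes its derivative. Define
\begin{align}
\Theta(\kappa,\tau)&=2\tau_c-\varepsilon(\kappa)\tau+\int_0^\kappa\varepsilon'(x)\sigma(x)\,dx,\notag\\
b(\kappa)&=\big[2\pi D(\kappa,\sigma(\kappa))\big]^{-1/2},\notag\\
\eta(\kappa,\tau)&=\partial_\kappa(bD)+\varepsilon'b\gamma\gamma'/\varepsilon^2 .
\end{align}
Then $\partial_\kappa\Theta=\varepsilon'(\sigma-\tau)$ and $b(0)^2=\beta/2\pi$.

On the curve $\tau=\sigma(\kappa)$, the two expressions for $d$ give
\[
\partial_\kappa\partial_\tau d=-2\gamma\gamma'\varepsilon'/\varepsilon^2=\partial_\kappa D-\sigma'\partial_\tau D .
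\]
On this curve, therefore, $\eta=(2b)^{-1}\frac{d}{d\kappa}[b^2D(\kappa,\sigma(\kappa))]=0$. So $\eta/d$ is analytic, and we may set
\begin{gather}
y=\frac{i\eta}{d}\,v-\frac{i\varepsilon'b\gamma'}{\varepsilon^2}|0\rangle,\notag\\
\Psi(\tau)=\sqrt g\int_\Gamma\Big(\varepsilon'b\,v+\frac yg\Big)e^{ig\Theta}\,d\kappa .\label{trial}
\end{gather}
The contour $\Gamma$ consists of two straight legs, from $-i\delta$ to $0$ and from $0$ to $\delta e^{i\pi/6}$, with $\delta>0$ small and fixed.

Apply $\mathcal L$ to the integrand and set aside the term $ig^{-1}e^{ig\Theta}\partial_\tau y$. The terms along $|0\rangle$ cancel. Those along $|1\rangle$ add up to
\[
[gbD\,\partial_\kappa\Theta-i\partial_\kappa(bD)]\,e^{ig\Theta}=-i\partial_\kappa(bDe^{ig\Theta}).
\]
We thus have the exact identity
\begin{equation}
\mathcal L\Psi=-i\sqrt g\,\big[bDe^{ig\Theta}\big]_{\partial\Gamma}|1\rangle+\frac i{\sqrt g}\int_\Gamma\partial_\tau y\,e^{ig\Theta}d\kappa.\label{resid}
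\end{equation}

\emph{(iii) The error.} Fix $\tau_0>\tau_c$, with $\tau_0-\tau_c$ small compared with $\delta^3$. For $\tau_c\le\tau\le\tau_0$, let $\kappa_*\ge0$ solve $\sigma(\kappa_*)=\tau$. Then
\[
\Theta(\kappa_*+\zeta,\tau)=\Theta_0+\Theta_2\zeta^2+\Theta_3\zeta^3+O(\zeta^4).
\]
The coefficients are real, $\Theta_2=\varepsilon'\sigma'/2\ge0$, and $\Theta_3$ is close to $2\beta/3$. For $\zeta\in\Gamma$ we have $\mathrm{Im}\,\zeta^2\ge0$ and $\zeta^3=i|\zeta|^3$. Hence
\begin{equation}
\mathrm{Im}\,\Theta(\kappa_*+\zeta,\tau)\ge\beta|\zeta|^3/2,\qquad\zeta\in\Gamma.\label{cubic}
\end{equation}
For $0\le\tau<\tau_c$ the same bound holds with $\kappa_*=0$, because $\Theta(\kappa,\tau)=\Theta(\kappa,\tau_c)+(\tau_c-\tau)\varepsilon$ and $\mathrm{Im}\,\varepsilon\ge0$ on $\Gamma$.

Move $\Gamma$ to $\kappa_*+\Gamma$. We have $\|v\|\le C(\mathrm{Re}\,\kappa)^{-1/2}$, and $\mathrm{Im}\,\Theta$ has a positive lower bound on the two short connecting segments. These segments and the boundary term in Eq.~(\ref{resid}) are therefore exponentially small.

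Now let $B(\kappa,\tau)$ be any bounded analytic coefficient, and consider the norm of $\int Bv\,e^{ig\Theta}d\kappa$. On the slanted leg it is at most $C\int_0^\delta x^{-1/2}e^{-g\beta x^3/2}dx$. On the vertical leg the components are damped Fourier coefficients, so Parseval's identity bounds it by $C(\int_0^\delta e^{-g\beta x^3}dx)^{1/2}$. Both bounds are $O(g^{-1/6})$, and the same estimate holds with $|0\rangle$ in place of $v$. It follows that, uniformly on $[0,\tau_0]$,
\begin{equation}
\|\mathcal L\Psi\|=O(g^{-2/3}).\label{err}
\end{equation}
The contribution of $y$ to $\Psi$ is also $O(g^{-2/3})$.

\emph{(iv) Matching.} At $\tau=\tau_0$ the saddle $\kappa_*>0$ is nondegenerate. Turn the vertical leg slightly to the left, keeping $\mathrm{Re}\,\kappa>0$. Then $\mathrm{Im}\,\Theta\ge c|\zeta|^2$ on both legs with $c>0$, and $v$ is analytic as a square-summable sequence. The saddle-point formula gives
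\[
\Psi(\tau_0)=e^{i\pi/4+ig\Theta_0}\Big(\frac{2\pi}{\varepsilon'\sigma'}\Big)^{1/2}\varepsilon'b\,v+O(1/g).
\]
At the saddle $\sigma'D=-\partial_\kappa d=\varepsilon'\|v\|^2$, so the positive factor in front of $v$ equals $1/\|v\|$. Moreover $d\Theta_0/d\tau=-\varepsilon(\kappa_*)$, $\Theta_0(\tau_c)=0$, and $\varepsilon(\kappa_*)\cos p=\lambda(p)$. With $p_0=\arcsin\tau_0$ this yields $\Theta_0=-\int_{\pi/4}^{p_0}\lambda\,dp$.

On $[p_0,\pi/2]$, $\lambda(p)$ is a simple isolated eigenvalue of $h(p)$. Its real unit eigenvector $v/\|v\|$ tends to $|+\rangle$ at $\pi/2$. For a smooth bounded family with such an eigenvalue, the adiabatic theorem~\cite{Kato} states that the propagator transports the eigenvector with its dynamical phase, up to an error $O(1/g)$. Thus
\[
W(p_0,\pi/2)|+\rangle=e^{ig\int_{p_0}^{\pi/2}\lambda\,dp}\,\frac v{\|v\|}+O(1/g).
\]
This equals $e^{ig\Lambda-i\pi/4}\Psi(\tau_0)+O(1/g)$. Unitarity and Eq.~(\ref{err}) carry the comparison down to $\tau=0$:
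\begin{equation}
w=e^{ig\Lambda-i\pi/4}X+O(g^{-2/3}).\label{wX}
\end{equation}
Here $X_0=0$, and for $r\ge1$
\begin{gather}
X_r=\sqrt g\int_\Gamma A(\kappa)e^{-\kappa(r-1)}d\kappa,\notag\\
A(\kappa)=\varepsilon'b\,e^{ig\Theta(\kappa,0)}.
\end{gather}

\emph{(v) Evaluation.} Summing the geometric series gives
\begin{equation}
\sum_rX_r^2=g\int_\Gamma\!\int_\Gamma\frac{A(\kappa_1)A(\kappa_2)}{1-e^{-\kappa_1-\kappa_2}}\,d\kappa_1d\kappa_2 .\label{double}
\end{equation}
Abel summation and dominated convergence justify this, because $|\kappa_1+\kappa_2|\ge c(|\kappa_1|+|\kappa_2|)$ in any sector of opening less than $\pi$. For the same reason we may turn the vertical leg to $\arg\kappa=-7\pi/12$. The connecting arc is exponentially small, since $\mathrm{Im}\,\kappa^3>0$ and $\mathrm{Im}\,\varepsilon\ge0$ on it.

On the new contour $\mathrm{Im}\,\Theta(\kappa,0)\ge c|\kappa|^2$, and
\[
\Theta(\kappa,0)=2\tau_c+\tau_c\kappa^2+O(\kappa^3),\quad\varepsilon'b=2b(0)\kappa+O(\kappa^2).
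\]
The scaling $\kappa=x/\sqrt g$ gives
\begin{gather}
\sum_rX_r^2=\frac{2\beta}{\pi\sqrt g}\,e^{4i\tau_cg}\,I+O(1/g),\\
I=\iint\frac{x_1x_2}{x_1+x_2}\,e^{i\tau_c(x_1^2+x_2^2)}dx_1dx_2,\notag
\end{gather}
with the legs extended to infinity. Write $1/(x_1+x_2)=\int e^{-(x_1+x_2)z}dz$ along the ray $\arg z=5\pi/24$, on which $\mathrm{Re}(xz)>0$ for both legs. The two Gaussian integrals then give
\begin{equation}
I=-\frac{i\pi}{4\tau_c^3}\int z^2e^{iz^2/2\tau_c}dz=\frac{e^{i\pi/4}}{16}\Big(\frac{2\pi}{\tau_c}\Big)^{3/2}.
\end{equation}
The analogue of Eq.~(\ref{double}) for $\langle X|S|X\rangle$ has the nonsingular denominator $1+e^{-\kappa_1-\bar\kappa_2}$. The same deformation and scaling show that it is $O(1/g)$. Finally, $w_0=O(g^{-2/3})$. Inserting Eq.~(\ref{wX}) into Eq.~(\ref{alphaw}), and using $2\pi/\tau_c=\pi/2\beta=2\sqrt2\pi$, we obtain Eq.~(\ref{asym}).

\emph{(vi) The zeros.} The Dyson series shows that $\alpha(g)$ is entire and of exponential type. It is bounded on the real axis, and $\alpha(0)=1$. Its zeros are thus isolated, and by the Paley-Wiener theorem its Fourier transform has compact support.

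Choose a rapidly decreasing kernel $k$ whose Fourier transform equals $i\omega$ on an interval containing this support and $\pm\Phi$. Then $d\alpha/dg=k*\alpha$. Inserting Eq.~(\ref{asym}) into the convolution shows that the expansion may be differentiated, with the same error $O(g^{-2/3})$. By Eq.~(\ref{asym}), all large zeros lie within $O(g^{-1/6})$ of zeros of the cosine, and $\alpha$ changes sign across each such neighborhood. Its derivative does not vanish there, so each neighborhood contains exactly one zero. This proves (C).

\section{The dynamical behavior}

We now turn to the time evolution and to the revival probability
\begin{equation}
P_{rev}(t)=|\langle\psi(0)|\psi(t)\rangle|^2 .
\end{equation}
We call $t>0$ a \emph{period} if $e^{-iHt}$ is a multiple of the identity, so that every state returns.

For non-interacting pseudo-fermions, result (A) gives
\begin{equation}
\big\|e^{-iHnT_B}-1\big\|=2|\sin n\varphi|.\label{norm}
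\end{equation}
All the levels $mF$ are present, so every period is a multiple of $T_B$. A period exists if and only if $\varphi/\pi$ is rational, and the shortest one is $T_B$ times its reduced denominator. Since $0<\varphi<\pi$, $T_B$ itself is never a period. Since $\varphi$ is analytic in $F$ and not constant, periods exist only for a countable set of forces. The period is $2T_B$ precisely at the forces identified in (C).

At other weak forces the doubling is approximate, uniformly in the initial state. For $n=1$ the right side of Eq.~(\ref{norm}) is $2\sqrt{1-\alpha^2}$, which tends to its largest possible value. For $n=2$ it is $4|\alpha|\sqrt{1-\alpha^2}$. Using $1-P_{rev}(t)\le\|\psi(t)-\psi(0)\|^2$, we find for every normalized state
\begin{equation}
1-P_{rev}(2T_B)\le16\alpha^2\le\Big[\frac{\sqrt2\pi}{16}+o(1)\Big]\frac FJ .\label{infid}
\end{equation}
At $F/J=0.3$ the leading term of Eq.~(\ref{asym}) displaces the half-integer levels by at most about $0.023F$. This is consistent with the nearly uniform spacing seen in Refs.~\cite{Longhi,Zheng}, although we have not estimated the constant in the remainder.

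For an initial Fock state $|l,k\rangle$ the revivals take a closed form. The three states studied in Ref.~\cite{Zheng} have $r=l-k=0,1,2$. Let $u^\pm(p)$ be the unit eigenvectors of $M(p)$ for $e^{\pm i\varphi}$. The weights of $|l,k\rangle$ in the two ladders are $\pi^{-1}\int_0^\pi|u_r^\pm(p)|^2dp$. They are equal, because $\psi\mapsto S\bar\psi$ commutes with $M(p)$ and exchanges the two eigenspaces. Calling their sum $\omega_r$, we obtain at every force
\begin{equation}
P_{rev}(nT_B)=\big(1-2\omega_r\sin^2n\varphi\big)^2,\qquad\sum_{r\ge0}\omega_r=2.
\end{equation}
The sum rule forces $\omega_r\to0$ at large distance. Well separated pseudo-fermions therefore revive already at $T_B$, in line with the growing secondary peaks reported in Ref.~\cite{Zheng}.

For $0<\chi<1$ or $U\ne0$ there is no period at any force. A period would confine the spectrum to an arithmetic progression, whereas by (B) the spectrum has accumulation points.

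The same conclusion holds for any number $N\ge2$ of anyons. Take a two-anyon eigenstate of energy $E$, and add $N-2$ single-particle Wannier-Stark states centered at distant even sites $l_j$. Translate the pair by $-\sum_jl_j/2$, so that the total energy is still $E$. After truncating the states and increasing all separations, we obtain approximate eigenvectors of arbitrarily small error. The $N$-anyon spectrum thus contains the two-anyon spectrum.

The absence of an exact period would still allow an approximate one, as in Eq.~(\ref{infid}). The last result excludes this at fixed multiples of $T_B$.

\textbf{Result (D).} \textit{Let $0<\chi<1$ and $U=0$. As $F\to0$, the largest gap between the numbers $E/F$ modulo $1$ tends to zero. For every initial Fock state,}
\begin{align}
\limsup_{F\to0}P_{rev}(nT_B)&<1\quad(n\ge1),\notag\\
\limsup_{n\to\infty}\,\limsup_{F\to0}P_{rev}(nT_B)&\le\tfrac14 .\label{loss}
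\end{align}

To prove this, fix $p\in(-\pi/2,\pi/2)$. A pair that separates at $p$ meets again at $\pi-p$. The values of $f/\cos$ at these two points are
\begin{equation}
\gamma_{1,2}=\sqrt2\,\big[\cos(\theta/2)\pm\tan p\,\sin(\theta/2)\big].
\end{equation}
We exclude the finitely many $p$ at which one of them vanishes. For $q\in(0,\pi)$, put $\Delta_j=\gamma_j^2-1-e^{2iq}$, which is nonzero. The scattering state $\phi^j(q)$ of $K+\gamma_jV$ with energy $2\cos q$ has the components
\begin{align}
\phi^j_0&=2i\gamma_j\sin q,\notag\\
\phi^j_r&=\bar\Delta_je^{-iq(r-1)}-\Delta_je^{iq(r-1)}\quad(r\ge1).
\end{align}
For a smooth function $A(q)$ with compact support in $(0,\pi)$, form the packet
\begin{equation}
\Xi^j_A(p')=\int A(q)\,\phi^j(q)\,e^{-2ig(\sin p'-\sin p)\cos q}dq .
\end{equation}
It solves Eq.~(\ref{ode}) in the variable $p'$ up to the defect $g[f(p')-\gamma_j\cos p']V\Xi^j_A$.

Cut the interval $[p,p+2\pi]$ at $\pi/2$ and $3\pi/2$, and use $j=1,2,1$ on the three pieces. Let $x=|\sin p'-\sin p|$. On each piece $|f-\gamma_j\cos p'|\le Cx$, and integration by parts in $q$ gives $\|V\Xi^j_A\|\le C(1+gx)^{-3}$. The integrated defect is therefore $O(1/g)$.

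At $p'=\pi/2$ the term with $e^{iq(r-1)}$ has no stationary point, and the derivative of its phase is at least $c(r+g)$ in modulus. Its norm is thus smaller than any power of $1/g$, and packets are joined by keeping $A\bar\Delta_j$ fixed. At $3\pi/2$ the other term is negligible, and they are joined by keeping $A\Delta_j$ fixed. Altogether
\begin{gather}
W(p+2\pi,p)\,\Xi^1_A(p)=\Xi^1_{sA}(p)+O(1/g),\notag\\
s(q)=\frac{\bar\Delta_1\Delta_2}{\Delta_1\bar\Delta_2}.\label{smat}
\end{gather}
The vectors $\Xi_A^1(p)$ do not depend on $g$ and are dense in the continuous subspace of $h(p)$. On that subspace $W(p+2\pi,p)$ hence converges strongly to the unitary operator of multiplication by $s$. The same follows for all its positive and negative powers.

Now choose $\tan p=1/\sin(\theta/2)$, so that $\gamma_1^2>2>\gamma_2^2>0$. As $q$ runs from $0$ to $\pi$, $\Delta_2$ winds once around the origin and $\Delta_1$ does not. So $s$ winds twice and takes every value on the unit circle. Concentrating $A$ near a given $q$ yields an approximate eigenvector with eigenvalue $s(q)$. The exact eigenvalues of $W(p+2\pi,p)$ are $e^{2\pi iE/F}$, and compactness of the circle proves the first claim.

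For a Fock state, Eq.~(\ref{evol}) gives
\begin{equation}
\sqrt{P_{rev}(nT_B)}=\Big|\int_{-\pi/2}^{\pi/2}\langle r|W(p+2\pi,p)^n|r\rangle\frac{dp}\pi\Big| .
\end{equation}
Split $|r\rangle$ into its bound and continuous parts with respect to $h(p)$. The cross terms vanish in the limit by the strong convergence just shown. Let $m_r$ be the bound weight averaged over $p$. Bound states require $\gamma_1^2>2$, that is, $\sin(2p-\theta/2)>0$. This holds on half of the interval, so $m_r\le1/2$.

Let $\mu_p$ be the spectral measure of the continuous part, which is nonzero and absolutely continuous in $q$. Dominated convergence gives
\begin{equation}
\limsup_{F\to0}\sqrt{P_{rev}(nT_B)}\le m_r+\int\Big|\int s^nd\mu_p\Big|\frac{dp}\pi .\label{bound}
\end{equation}
Since $\mathrm{Im}(\bar\Delta_1\Delta_2)=(\gamma_2^2-\gamma_1^2)\sin2q$, the analytic function $s$ is not constant when $p\ne0$. The inner integral is then strictly smaller in modulus than the mass of $\mu_p$, so the right side of Eq.~(\ref{bound}) is less than one. By the Riemann-Lebesgue lemma the inner integral tends to zero as $n\to\infty$. This proves (D).

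Equation~(\ref{smat}) also shows what distinguishes the two limiting statistics. For $\chi=0$ and $\chi=1$ one has $\gamma_1^2=\gamma_2^2$ at every $p$, so the phase shifts of the two collisions in a Bloch period cancel. For all other $\chi$ they do not.

\section{Conclusions}

We have classified the periodic evolution of two anyons on an infinite tilted lattice for all statistical parameters, interactions and forces. Only free bosons and free pseudo-fermions have finitely many Wannier-Stark ladders. In all other cases there are infinitely many, and no period exists for any number $N\ge2$ of particles.

For two pseudo-fermions the spectrum is fixed by the single amplitude $\alpha$. The period doubling found in Refs.~\cite{Longhi,Circuit,Zheng} is exact at its zeros, which are asymptotically equally spaced in $J/F$. At other forces it is approximate, with an infidelity of at most order $F/J$. At intermediate statistics a weak force instead makes the levels dense modulo $F$ and leaves the revivals incomplete. The oscillation of the half-integer ladders with $J/F$ could be tested by scanning the force in circuit or cold-atom simulators.

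Our analysis does not cover the physical levels at the edges of a finite lattice. It also leaves open the case of three or more non-interacting pseudo-fermions, for which the reduction to a half-line is not available.

\end{document}
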